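\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ir}{\int_{\R^n}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\quad}

\begin{document}
\title{Temporal asymptotics up to an absolute constant for arbitrary initial decay
in a nonlocal degenerate parabolic equation from game theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study unit-mass solutions of the replicator equation
\[
 u_t=u\Delta u+u\ir|\nabla u|^2
\]
in $\R^n$. Lankeit and Winkler found that fast spatial decay of the initial data $u_0$ forces
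$\E(t):=\int_0^t\ir|\nabla u|^2$ to grow quickly, and they estimated this growth for several classes of data.

We determine $\E$ up to an additive absolute constant, at all times and for every bounded, continuous and positive
probability density $u_0$. If $\Psi(t)$ is the minimum of $\ir w\ln\frac{w}{u_0}+\lambda t$ over all numbers $\lambda\ge0$ and
probability densities $w$ with $-\Delta w\le\lambda$, then
\[
 \Psi(t)-0.57\le\E(t)\le\Psi(t)\qquad\text{for all }t>0 .
\]
Here $0.57$ cannot be replaced by $0.37$, even for large $t$, but the error tends to zero for regularly behaved rapid decay.
For exponential tails, radial or not, this gives a three-term expansion of $\E$ with remainder $o(1)$.
We also identify all possible growth laws: modulo bounded functions, they are exactly the concave, unbounded and sublinear ones.

\smallskip\noindent
{\bf Key words:} degenerate diffusion; replicator dynamics; relative entropy; large time behavior\\
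{\bf Math Subject Classification (2020):} 35B40 (primary), 35K65, 35K55, 91A22
\end{abstract}

\section{Introduction}
This work is concerned with the Cauchy problem
\begin{equation}\label{0}
 \begin{cases}
 u_t=u\Delta u+u\ir|\nabla u|^2, & x\in\R^n,\ t>0,\\
 u(x,0)=u_0(x), & x\in\R^n,
 \end{cases}
\end{equation}
where $n\ge1$ and $u_0$ is a positive probability density. The equation was introduced in \cite{KPY} as a replicator
equation with strategy space $\R^n$. Against a population of density $u$ the strategy $x$ earns $\Delta u(x)$, and the
nonlocal term subtracts the mean payoff. Thus the cumulated energy
\[
 \E(t):=\int_0^t\ir|\nabla u|^2,\qquad t\ge0,
\]
is the total loss of the population up to time $t$.

For the Dirichlet problem in bounded domains, unit mass separates decay from blow-up (\cite{KLW}), and solutions of unit mass
approach an equilibrium (\cite{L}). In the whole space the behavior depends on the tail of $u_0$.
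Lankeit and Winkler \cite{LW} constructed unit-mass solutions for positive continuous data such that
\begin{equation}\label{LWdata}
 u_0\in L^p(\R^n)\text{ for some }p\in(0,1)\qquad\text{and}\qquad u_0(x)\to0\text{ as }|x|\to\infty,
\end{equation}
and discovered that a lighter tail leads to faster growth of $\E$. For $\gamma>n$, positive $\alpha,\beta,\eps$ and large $t$,
their Theorems 1.4 and 1.5 give
\begin{equation}\label{LWres}
\begin{aligned}
 u_0&\le C(1+|x|)^{-\gamma} &&\Longrightarrow& \E(t)&\ge\tfrac{\gamma-n-\eps}{n+2}\ln t-C(\eps),\\
 u_0&\le Ce^{-\alpha|x|^\beta} &&\Longrightarrow& \E(t)&\ge c(\eps)\,t^{\frac{\beta}{n+2+\beta}-\eps},\\
 u_0&\le C\exp\big(-\alpha e^{|x|^\beta}\big) &&\Longrightarrow& \E(t)&\ge c(\eps)\,t(\ln t)^{-\frac{n+2}{\beta}-\eps}.
\end{aligned}
\end{equation}
In the first two cases they also obtained upper bounds without $\eps$ from lower bounds on $u_0$.
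The proofs use decay estimates of Fila and Winkler \cite{FW1,FW2} for $v_s=v\Delta v$; see \cite{W} for later work on nearly
critical decay in that equation. We know of no published improvement of these results on \eqref{0}.

Our purpose is to describe $\E$ for all types of initial decay at once, and with an error that is bounded by an absolute
constant however large $\E$ becomes.

\head{The solutions under consideration.}
Let $X$ be the set of positive functions in $C^0(\R^n)\cap L^1(\R^n)\cap L^\infty(\R^n)$. Our only standing hypothesis is
\begin{equation}\label{init}
 u_0\in X\qquad\text{and}\qquad\ir u_0=1 .
\end{equation}
As in \cite{LW}, a \emph{positive classical solution} is a positive
$u\in C^0(\R^n\times[0,\infty))\cap C^{2,1}(\R^n\times(0,\infty))$ which satisfies \eqref{0} pointwise, with
$\ir|\nabla u(\cdot,t)|^2$ finite and continuous for $t>0$. The construction from \cite{LW} works without \eqref{LWdata}.

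\begin{prop}\label{p:ex}
Assume \eqref{init}. Then formula \eqref{defu} below defines a positive classical solution $u$ of \eqref{0} such that
$\ir u(\cdot,t)=1$ for all $t>0$, and such that $\E$ is concave. Under \eqref{LWdata}, this is the solution from
\cite[Theorem 1.2]{LW}.
\end{prop}
Throughout the paper, $u$ and $\E$ refer to this solution.

\head{A variational description of $\E$.}
Let $\PP$ be the set of nonnegative $w\in L^1(\R^n)$ with $\ir w=1$. For $w\in\PP$ and positive $f\in L^1(\R^n)$ we write
\[
 \Ent(w|f):=\ir w\ln\frac wf,\qquad
 \Lambda(w):=\inf\big\{\lambda\ge0:\ -\Delta w\le\lambda\text{ in }\mathcal D'(\R^n)\big\},
\]
where the value $+\infty$ is allowed in both cases, and
\begin{equation}\label{defPsi}
 \Psi_f(t):=\inf_{w\in\PP}\big\{\Ent(w|f)+t\Lambda(w)\big\}\quad\text{for }t>0,\qquad\Psi:=\Psi_{u_0}.
\end{equation}
Let $\omega=0.5671\ldots$ be the solution of $\omega=e^{-\omega}$. Our main result is the following.

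\begin{theo}\label{t:main}
Let $n\ge1$ and assume \eqref{init}. Then
\begin{equation}\label{main}
 \Psi(t)-\omega\le\E(t)\le\Psi(t)\qquad\text{for all }t>0 .
\end{equation}
\end{theo}

Since $\Psi_f$ increases when $f$ decreases, \eqref{main} accounts for the reversed monotonicity found in \cite{LW}.
It also has a meaning in the underlying game. The mixed strategy $w$ loses at most $\Lambda(w)$ per unit time, whoever the
opponent is. The upper estimate is therefore a form of the known regret bound for exponential weights in continuous time
(\cite{S,KM}). The substance of the theorem is the lower estimate, which says that this worst-case bound is always attained up to
$\omega$. A related comparison between an entropic flow and a static optimization problem, in finite dimensions and in the limit of
small data, is due to Berthier \cite{B}.

The error in \eqref{main} often disappears in the large time limit, but not always.

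\begin{theo}\label{t:err}
{\rm i)} Assume \eqref{init}. Suppose that $\Psi(t)=F(t)+O(1)$ as $t\to\infty$, where for some positive function $a$ we have
\begin{equation}\label{Gamma}
 \frac{a(t)}t\to0\quad\text{and}\quad F\big(t+\xi a(t)\big)-F(t)\to\xi\quad\text{as }t\to\infty,\quad\text{for each }\xi\in\R .
\end{equation}
Then $\Psi(t)-\E(t)\to0$ and $a(t)\ir|\nabla u(\cdot,t)|^2\to1$ as $t\to\infty$.

\noindent{\rm ii)} If \eqref{init} holds and $\Psi(2t)-\Psi(t)\to0$ as $t\to\infty$, then $\Psi(t)-\E(t)\to0$ as well.

\noindent{\rm iii)} For each $n\ge1$ there is $u_0$ satisfying \eqref{init} for which
\[
 \limsup_{t\to\infty}\big(\Psi(t)-\E(t)\big)\ge\ln\frac{2e}{e+1}=0.379\ldots
\]
\end{theo}

Condition \eqref{Gamma} is that of de Haan's class $\Gamma$, imposed on $e^F$ (\cite[Section 3.10]{BGT}).
By iii), the best constant in \eqref{main} lies between $0.379$ and $0.568$. We have not been able to determine its exact value.

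\head{The possible growth laws.}
The examples in \eqref{LWres} suggest that little can be said about $\E$ in general beyond sublinearity.
In fact there are no restrictions other than the evident ones.

\begin{theo}\label{t:all}
Let $\mathcal G$ be the set of continuous concave functions $F:[0,\infty)\to[0,\infty)$ such that $F(0)=0$, and such that
$F(t)\to\infty$ and $F(t)/t\to0$ as $t\to\infty$. Then $\E\in\mathcal G$ whenever \eqref{init} holds.
Conversely, for each $n\ge1$ and $F\in\mathcal G$ there is a radially symmetric $u_0\in C^\infty(\R^n)$ satisfying \eqref{init} for which
\[
 |\E(t)-F(t)|\le4\qquad\text{for all }t\ge0 .
\]
If $\liminf_{t\to\infty}F(t)/\ln t>0$, then this $u_0$ also satisfies \eqref{LWdata}.
\end{theo}

\head{Explicit asymptotics.}
For radial profiles, $\Psi$ can be evaluated by quadratures. With $B_R:=\{|x|<R\}$ we put
\[
 \varphi_R(x):=\frac{(R^2-|x|^2)_+}{2n},\qquad T(R):=\ir\varphi_R=\frac{|B_1|R^{n+2}}{n(n+2)},\qquad p_R:=\frac{\varphi_R}{T(R)},
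\]
and $\sigma_n:=\ir p_R\ln(|B_R|p_R)$, which does not depend on $R$. For radially symmetric $f\in X$ let
\begin{equation}\label{QtN}
 Q(R):=\frac1{|B_R|}\int_{B_R}\ln\frac1f,\qquad
 \tau(R):=\int_0^RT(r)Q'(r)\,dr,\qquad
 N(R):=|B_R|e^{-Q(R)}+\int_{\R^n\setminus B_R}f .
\end{equation}
If $f$ is nonincreasing in $|x|$, then for each $t>0$ there is exactly one $\rho(t)>0$ with $\tau(\rho(t))=t$ (see Section \ref{s:mono}).
A star denotes the symmetric decreasing rearrangement.

\begin{theo}\label{t:rad}
Assume \eqref{init}, and let $f\in X$ be radially symmetric and nonincreasing in $|x|$.

\noindent{\rm i)} If $u_0\ge f$, then $\E(t)\le-\ln N(\rho(t))+4$ for all $t>0$.

\noindent{\rm ii)} If $u_0\le f$, or merely $u_0^*\le f$, then $\E(t)\ge-\ln N(\rho(t))-\omega$ for all $t>0$.

\noindent{\rm iii)} If $f(2x)/f(x)\to0$ and $u_0(x)/f(x)\to1$ as $|x|\to\infty$, then as $t\to\infty$,
\[
 \E(t)=Q(\rho(t))-\ln|B_{\rho(t)}|+\sigma_n+o(1)\qquad\text{and}\qquad T(\rho(t))\ir|\nabla u(\cdot,t)|^2\to1 .
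\]
\end{theo}

Parts i) and ii) take the place of \cite[Theorems 1.4 and 1.5]{LW}. They impose no condition on the type of decay, they involve the
same function $f$, and their conclusions differ by less than $5$. For exponential tails we obtain a logarithmic correction and a
constant term, also without symmetry.

\begin{cor}\label{c:exp}
Let $\Phi\in C^0(\R^n)$ be positive outside the origin and positively homogeneous of degree $\beta>0$, and put
$\theta:=\frac{\beta}{n+2+\beta}$. Then $c_\Phi:=\inf_{w\in\PP}\{\ir w\Phi+\Lambda(w)\}$ is positive, and there is $C_\Phi\in\R$ with the
following property. If \eqref{init} holds and $u_0(x)e^{\Phi(x)}\to A\in(0,\infty)$ as $|x|\to\infty$, then
\begin{equation}\label{three}
 \E(t)=c_\Phi t^\theta-\frac{n}{n+2+\beta}\ln t+C_\Phi-\ln A+o(1)\qquad\text{as }t\to\infty .
\end{equation}
If only $u_0\le Ae^{-\Phi}$, or only $u_0\ge Ae^{-\Phi}$, is assumed instead of this limit, then \eqref{three} holds with ``$\ge$'' or ``$\le$'', respectively, and with
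$O(1)$ in place of $o(1)$. For $\Phi(x)=\alpha|x|^\beta$,
\[
 c_\Phi=\frac{\alpha n}{n+\beta}k^\theta,\qquad C_\Phi=\sigma_n-\ln|B_1|-\frac{n\ln k}{n+2+\beta},\qquad
 \text{where }k:=\frac{(n+2)(n+\beta)(n+2+\beta)}{\alpha\beta|B_1|}.
\]
\end{cor}

The number $\eps$ also disappears from the other two lines of \eqref{LWres}.

\begin{cor}\label{c:rest}
Assume \eqref{init}, and let $\gamma>n$ and $\alpha,\beta,C_0>0$. Then as $t\to\infty$,
\begin{align*}
 u_0^*&\le C_0(1+|x|)^{-\gamma}&&\Longrightarrow&\E(t)&\ge\tfrac{\gamma-n}{n+2}\ln t+O(1),\\
 u_0^*&\le C_0\exp\big(-\alpha e^{|x|^\beta}\big)&&\Longrightarrow&\E(t)&\ge\Big(\tfrac{n(n+2)}{|B_1|}+o(1)\Big)\,t(\ln t)^{-\frac{n+2}\beta}.
\end{align*}
If instead $u_0$ lies above the respective function, then the reverse inequality for $\E$ holds.
\end{cor}

\head{Plan of the paper.}
We use the transformation from \cite{LW}, which reduces \eqref{0} to $v_s=v\Delta v$. The time integral $V$ of $v$ solves
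$V_s=u_0e^{\Delta V}$, and one has $t=\ir V$ and $e^{-\E(t)}=\ir u_0e^{\Delta V}$ (Section \ref{s:v}).
By duality, $e^{-\Psi(t)}$ is the infimum of $\ir u_0e^{\Delta\psi}$ over all test functions $\psi\ge0$ with $\ir\psi\le t$
(Section \ref{s:var}). We must therefore show that $V$ is almost optimal in the latter problem.
The main idea is to start the equation for $V$ from an arbitrary competitor $\psi$. The resulting solution stays above $V$,
and this sign allows us to exploit the one-sided bound $\Delta v\ge-\frac1s$. This yields Lemma \ref{l:key}, and with it
Theorem \ref{t:main} and the first two parts of Theorem \ref{t:err} (Section \ref{s:main}).
The remaining results follow in Section \ref{s:rad} by estimating $\Psi$.

\section{The problem $v_s=v\Delta v$ and its integrated form}\label{s:v}
For $v_0\in X$ we consider
\begin{equation}\label{0v}
 v_s=v\Delta v\quad\text{in }\R^n\times(0,\infty),\qquad v(\cdot,0)=v_0 .
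\end{equation}
We take the following from \cite[Lemmata 2.1, 2.2 and 2.5]{LW}. The statements on existence and approximation originate in \cite{FW1}.

\begin{lem}\label{l:cite}
For $v_0\in X$, \eqref{0v} has a minimal positive solution $v\in C^0(\R^n\times[0,\infty))\cap C^{2,1}(\R^n\times(0,\infty))$.
It satisfies $v\le\|v_0\|_{L^\infty}$ and
\begin{equation}\label{mass}
 \ir v(\cdot,s)+\int_0^s\ir|\nabla v|^2=\ir v_0\qquad\text{for all }s>0 .
\end{equation}
It is the pointwise limit, as $R\to\infty$, of functions $v_R\in C^0(\bar B_R\times[0,\infty))\cap C^{2,1}(B_R\times(0,\infty))$ which solve
the equation in $B_R\times(0,\infty)$, vanish on $\partial B_R$, and satisfy $v_R(\cdot,0)\le v_0$.
\end{lem}

By parabolic regularity, $v$ is smooth for $s>0$. We write
\[
 m(s):=\ir v(\cdot,s),\qquad H(s):=\int_0^sm(\sigma)\,d\sigma,\qquad V(x,s):=\int_0^sv(x,\sigma)\,d\sigma .
\]
We also fix $\zeta\in C_0^\infty(\R^n)$ with $0\le\zeta\le1$ and $\zeta=1$ in $B_1$, and put $\zeta_R:=\zeta(\cdot/R)$.

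\subsection{Pointwise estimates from below}
The next two estimates are standard. The first follows from the homogeneity argument of B\'enilan and Crandall \cite{BC}, and the
second uses the subsolutions from \cite[Section 6]{LW}.

\begin{lem}\label{l:low}
Let $v_0\in X$. Then $s\mapsto sv(x,s)$ is nondecreasing for each $x$, and hence
\begin{equation}\label{BC}
 \Delta v\ge-\frac1s\qquad\text{in }\R^n\times(0,\infty).
\end{equation}
If $v_0\ge ap_R$ with some $a,R>0$, then $v(\cdot,s)\ge\frac{a}{1+as/T(R)}\,p_R$ for all $s>0$.
\end{lem}
\begin{proof}
Let $z\in C^0(\bar B_R\times[0,\infty))$ solve $z_s=z\Delta z$ classically in $B_R\times(0,\infty)$ and vanish on $\partial B_R$.
Let $\hat v$ be a positive classical solution of the same equation in $\R^n\times(0,\infty)$ with $z(\cdot,0)\le\hat v(\cdot,0)$. We claim that $z\le\hat v$.
For $\eps>0$ put $\vartheta(s):=(1+\eps)s+\eps s^2$ and $\bar v(x,s):=\vartheta'(s)\hat v(x,\vartheta(s))$.
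Then $\bar v_s>\bar v\Delta\bar v$, and $\bar v>z$ on the parabolic boundary. At a first point of contact we would have
$\bar v_s\le z_s=z\Delta z\le\bar v\Delta\bar v$, which is impossible. Letting $\eps\to0$ proves the claim.

Taking $z=v_R$ and $\hat v(x,s)=cv(x,cs)$ with $c>1$, and letting $R\to\infty$, we obtain the monotonicity of $sv$.
This gives \eqref{BC}, because $(sv)_s=v(1+s\Delta v)$. For the last statement we take $\hat v=v$ and $z=\varphi_R/(s+T(R)/a)$.
\end{proof}

\subsection{An ordering property of time integrals}
By \eqref{mass}, $V(\cdot,s)$ belongs to $X\cap W^{1,2}(\R^n)$ for each $s>0$. Integrating $(\ln v)_s=\Delta v$ in time, we find that
\begin{equation}\label{V}
 \Delta V(\cdot,s)=\ln\frac{v(\cdot,s)}{v_0}\quad\text{in }\mathcal D'(\R^n),\qquad\ir V(\cdot,s)=H(s).
\end{equation}
This allows us to compare two solutions whose initial data are not ordered.

\begin{lem}\label{l:order}
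Let $v_0\in X$ and $0\le\psi\in C_0^\infty(\R^n)$. Let $\tilde v$ be the minimal solution with initial data $v_0e^{\Delta\psi}\in X$, and let
$\tilde V$ be its time integral. Then $D:=\psi+\tilde V-V$ satisfies
\[
 D\ge0\qquad\text{and}\qquad\Delta D=\ln\frac{\tilde v}{v}\qquad\text{in }\R^n\times(0,\infty).
\]
\end{lem}
\begin{proof}
The identity follows from \eqref{V}, applied to both solutions. Its right-hand side is smooth, and hence so is $D(\cdot,s)$ for $s>0$.
By the mean value theorem,
\[
 D_s=\tilde v-v=k(x,s)\Delta D,\qquad\text{where }0<k\le c_1:=\max\{\sup v,\sup\tilde v\}.
\]
Fix $S>0$ and $\eps>0$. Since $D$ is bounded and continuous in $\R^n\times[0,S]$, the function $D+\eps\big(|x|^2+(2nc_1+1)s\big)$ attains its
minimum over this set. At a minimum point with $s>0$ we would have $D_s\le-\eps(2nc_1+1)$ and $\Delta D\ge-2n\eps$, which contradicts
$D_s=k\Delta D$. So the minimum is attained at $s=0$, where $D=\psi\ge0$. It remains to let $\eps\to0$.
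\end{proof}

\subsection{Return to \eqref{0}. Proof of Proposition \ref{p:ex}}
Assume \eqref{init} and let $v_0:=u_0$. Since $sm(s)$ is positive and nondecreasing, $H$ is a bijection of $[0,\infty)$ onto itself.
With $h:=H^{-1}$ we define
\begin{equation}\label{defu}
 u(x,t):=\frac{v(x,h(t))}{m(h(t))}.
\end{equation}
In view of \eqref{mass}, this agrees with \cite[Definition 3.1]{LW}.

\begin{proof}[Proof of Proposition \ref{p:ex}]
By \eqref{mass}, $K(s):=\ir|\nabla v(\cdot,s)|^2$ is finite for a.e.\ $s$. Let $0<s_1<s_2$ with $K(s_1)<\infty$, and put
$I_R:=\int_{s_1}^{s_2}\ir\zeta_R^2v|\Delta v|^2$. Integration by parts gives
\[
 \ir\zeta_R^2|\nabla v(\cdot,s_2)|^2+2I_R-\ir\zeta_R^2|\nabla v(\cdot,s_1)|^2
 =-4\int_{s_1}^{s_2}\ir\zeta_Rv\Delta v\,\nabla v\cdot\nabla\zeta_R .
\]
Since $v$ is bounded and $\nabla v\in L^2(\R^n\times(0,\infty))$, the modulus of the right-hand side is at most $CR^{-1}\sqrt{I_R}$.
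Hence $I_R$ remains bounded as $R\to\infty$, and in the limit
\[
 K(s_2)+2\int_{s_1}^{s_2}\ir v|\Delta v|^2=K(s_1).
\]
Thus $K$ is finite and locally absolutely continuous in $(0,\infty)$, and $m'=-K$.
As $h'=1/m(h)$, we obtain $\ir|\nabla u(\cdot,t)|^2=(K/m^2)(h(t))$ and
\[
 u_t=\frac{v\Delta v}{m^2}+\frac{vK}{m^3}=u\Delta u+u\ir|\nabla u|^2 .
\]
The conditions on initial data and mass are evident. For a.e.\ $s$ we have $v\Delta v\in L^1(\R^n)$, and letting $R\to\infty$ in
$\ir\zeta_R|\nabla v|^2=-\ir\zeta_Rv\Delta v+\frac12\ir v^2\Delta\zeta_R$ shows that $K=-\ir v\Delta v$. Therefore
$K^2\le m\ir v|\Delta v|^2=-\frac12mK'$, that is, $(K/m^2)'\le0$ a.e. So $\E$ is concave.
\end{proof}

The substitution $t=H(s)$ gives $\E(t)=\int_0^{h(t)}K/m$, and thus
\begin{equation}\label{Em}
 \E(t)=-\ln m(h(t))\qquad\text{and}\qquad h(t)=\int_0^te^{\E(\sigma)}\,d\sigma\qquad\text{for all }t>0 .
\end{equation}

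\section{Analysis of the variational problem}\label{s:var}
Let $w\in\PP$, and let $f\in L^1(\R^n)$ be positive. Since $w\ln\frac wf\ge w-f$, the entropy is well defined, and Jensen's inequality gives
\begin{equation}\label{Gibbs}
 \Ent(w|f)\ge-\ln\ir f,\qquad\text{with equality for }w=f\Big/\ir f .
\end{equation}
The sublevel sets of $\Ent(\cdot|f)$ in $\PP$ are weakly compact in $L^1(\R^n)$. Indeed, they are convex, they are closed by Fatou's lemma, and the
corresponding quotients $w/f$ are uniformly integrable for the finite measure $f\,dx$, so that the Dunford--Pettis theorem applies.

Let $\CC$ be the set of nonnegative compactly supported $\psi\in C^1(\R^n)$ whose distributional Laplacian lies in $L^\infty(\R^n)$.
Mollifying $\psi$ shows that
\begin{equation}\label{test}
 -\ir w\Delta\psi\le\Lambda(w)\ir\psi\qquad\text{for all }\psi\in\CC\text{ and all }w\in\PP\text{ with }\Lambda(w)<\infty .
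\end{equation}
The first two lemmata provide elementary information on both arguments in this inequality.

\begin{lem}\label{l:w}
There is $C(n)>0$ such that $\|w\|_{L^\infty}\le C(n)\Lambda(w)^{\frac n{n+2}}$ for all $w\in\PP$.
Moreover, $\Lambda(p_R)\le1/T(R)$ for all $R>0$, and $\sigma_n\le\ln2$.
\end{lem}
\begin{proof}
If $\lambda:=\Lambda(w)<\infty$, then $w+\frac{\lambda}{2n}|x-x_0|^2$ is subharmonic for each $x_0$. The mean value inequality gives
$w\le|B_r|^{-1}+\lambda r^2$ a.e.\ for each $r>0$, and we optimize in $r$. The second claim holds because
$\varphi_R+\frac{|x|^2}{2n}=\frac1{2n}\max\{R^2,|x|^2\}$ is convex. Finally, by Jensen's inequality,
$\sigma_n\le\ln\big(|B_1|\ir p_1^2\big)=\ln\frac{2(n+2)}{n+4}$.
\end{proof}

\begin{lem}\label{l:psi}
Let $g\in L^\infty(\R^n)$ be radially symmetric and vanish outside $B_R$. Suppose that $\int_{B_r}g\le0$ for $r\le R$, with equality for $r=R$.
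Then there is $\psi\in\CC$ such that $\Delta\psi=g$ and $\ir\psi=-\ir\varphi_Rg$.
\end{lem}
\begin{proof}
Take $\psi(x):=-\int_{|x|}^\infty|\partial B_r|^{-1}\big(\int_{B_r}g\big)dr$, and note that $\ir\psi=\ir\frac{|x|^2-R^2}{2n}\Delta\psi$.
\end{proof}

A standard minimax argument gives the dual form of \eqref{defPsi}.

\begin{lem}\label{l:dual}
Let $f\in X$ and $t>0$. Then the infimum in \eqref{defPsi} is finite and attained, and
\begin{equation}\label{dual}
 e^{-\Psi_f(t)}=\inf\Big\{\ir fe^{\Delta\psi}:\ \psi\in\CC,\ \ir\psi\le t\Big\}.
\end{equation}
The right-hand side does not change if only smooth $\psi$ are admitted.
\end{lem}
\begin{proof}
Finiteness follows from \eqref{Gibbs} and the choice $w=p_1$. Put
$J(w,\psi):=\Ent(w|f)-\ir w\Delta\psi=\Ent(w|fe^{\Delta\psi})$. If $\psi\in\CC$ and $\ir\psi\le t$, then by \eqref{Gibbs} and \eqref{test},
\[
 -\ln\ir fe^{\Delta\psi}\le J(w,\psi)\le\Ent(w|f)+t\Lambda(w)\qquad\text{for all }w\in\PP .
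\]
This proves ``$\le$'' in \eqref{dual}.

Let $\CC_t$ be the set of smooth $\psi\in\CC$ with $\ir\psi\le t$, and let $c\le\Psi_f(t)$ be the supremum of $-\ln\ir fe^{\Delta\psi}$ over $\CC_t$.
For $\psi\in\CC_t$ the set $A_\psi:=\{w\in\PP:J(w,\psi)\le c\}$ is weakly compact. Given $\psi_1,\dots,\psi_k\in\CC_t$, let $\psi$ minimize
$\ir fe^{\Delta\psi}$ over their convex hull, and put $w:=fe^{\Delta\psi}/\ir fe^{\Delta\psi}$. Differentiating in the direction $\psi_i-\psi$ gives
$\ir w\Delta(\psi_i-\psi)\ge0$. Hence
\[
 J(w,\psi_i)\le J(w,\psi)=-\ln\ir fe^{\Delta\psi}\le c\qquad\text{for }i=1,\dots,k .
\]
So the sets $A_\psi$ have the finite intersection property, and some $w$ lies in all of them. For this $w$,
$\Ent(w|f)+t\Lambda(w)=\sup_{\psi\in\CC_t}J(w,\psi)\le c$. Thus $c=\Psi_f(t)$, and $w$ is a minimizer.
\end{proof}

We next record how $\Psi_f(t)$ depends on $t$ and $f$.

\begin{lem}\label{l:prop}
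Let $f,g\in X$. Then $\Psi_f$ is concave and nondecreasing, with $\Psi_f(t)\to\infty$ and $\Psi_f(t)/t\to0$ as $t\to\infty$.
We have $\Psi_{cf}=\Psi_f-\ln c$ for $c>0$, and $f\le g$ implies $\Psi_f\ge\Psi_g$.
If $f(x)/g(x)\to1$ as $|x|\to\infty$, then $\Psi_f(t)-\Psi_g(t)\to0$ as $t\to\infty$.
\end{lem}
\begin{proof}
Concavity, scaling and both monotonicity properties are immediate from \eqref{defPsi}. The choice $w=p_R$ gives $\limsup_{t\to\infty}\Psi_f(t)/t\le1/T(R)$
for each $R$. For minimizers $w_t$ we therefore have $t\Lambda(w_t)\le\Psi_f(t)+\ln\ir f=o(t)$, so that $\|w_t\|_{L^\infty}\to0$ by Lemma \ref{l:w}.
In particular, the $w_t$ cannot stay in a weakly compact subset of $\PP$, and hence $\Psi_f$ is unbounded.
If $f/g\to1$, then $\ln\frac fg$ is bounded and tends to zero at infinity. Thus $\Psi_g(t)-\Psi_f(t)\le\ir w_t\ln\frac fg\to0$, and we may exchange $f$ and $g$.
\end{proof}

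In order to insert time integrals of solutions, we need the easy half of \eqref{dual} without compact support.

\begin{lem}\label{l:weak}
Let $f,g\in X$, and let $0\le D\in L^1(\R^n)\cap W^{1,2}(\R^n)$ satisfy $\Delta D=\ln\frac gf$ in $\mathcal D'(\R^n)$. Then
\[
 -\ln\ir g\le\Ent(w|f)+\Lambda(w)\ir D\qquad\text{for all }w\in\PP\text{ with }\Lambda(w)<\infty .
\]
\end{lem}
\begin{proof}
We may assume that $\Ent(w|f)<\infty$. By elliptic regularity $D\in C^1(\R^n)$, so that $\zeta_RD\in\CC$.
As $R\to\infty$ we have $\Delta(\zeta_RD)-\zeta_R\Delta D\to0$ in $L^2(\R^n)$, and $w\in L^2(\R^n)$ by Lemma \ref{l:w}. Hence \eqref{test} gives
\[
 \liminf_{R\to\infty}\ir\zeta_Rw\ln\frac gf\ge-\Lambda(w)\ir D .
\]
With $M:=\ir g$, the inequality $\ln y\le y-1$ shows that $w\ln\frac gf\le w\ln\frac wf+w\ln M+\frac gM-w$.
The function on the right is integrable, with integral $\Ent(w|f)+\ln M$. The claim follows by dominated convergence.
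\end{proof}

\section{Comparing $\E$ with $\Psi$}\label{s:main}
\subsection{An inequality involving two times. Proof of Theorem \ref{t:main}}
The following lemma is the core of the paper.

\begin{lem}\label{l:key}
Assume \eqref{init}, and let $b(t):=\int_0^te^{\E(\sigma)-\E(t)}\,d\sigma$. Then
\begin{equation}\label{key}
 \Psi(t)-\E(t')\le\frac{t-t'}{b(t')}+e^{\E(t')-\Psi(t)}\qquad\text{for all }t>0\text{ and }t'>0 .
\end{equation}
\end{lem}
\begin{proof}
Let $v_0:=u_0$ and $s:=h(t')$. By \eqref{Em}, $m(s)=e^{-\E(t')}$ and $sm(s)=b(t')$.
Let $0\le\psi\in C_0^\infty(\R^n)$ satisfy $\ir\psi\le t$, put $M:=\ir u_0e^{\Delta\psi}$, and take $\tilde v$ and $D$ from Lemma \ref{l:order}.
By \eqref{mass}, the mass of $\tilde v$ never exceeds $M$. Together with \eqref{V}, this gives
\[
 \ir D(\cdot,s)\le t+sM-t' .
\]
We apply Lemma \ref{l:weak} to $D(\cdot,s)$, with
\[
 f:=v(\cdot,s),\qquad g:=\tilde v(\cdot,s),\qquad w:=\frac{v(\cdot,s)}{m(s)} .
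\]
Here $\Ent(w|f)=-\ln m(s)$, and $\Lambda(w)\le\frac1{sm(s)}$ by \eqref{BC}. Consequently,
\[
 -\ln M\le-\ln\ir\tilde v(\cdot,s)\le-\ln m(s)+\frac{t+sM-t'}{sm(s)}=\E(t')+\frac{t-t'}{b(t')}+Me^{\E(t')} .
\]
By Lemma \ref{l:dual}, $\psi$ can be chosen so that $M$ is arbitrarily close to $e^{-\Psi(t)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By \eqref{V}, Lemma \ref{l:weak} applies to $f=u_0$, $g=v(\cdot,h(t))$ and $D=V(\cdot,h(t))$. Since $\ir D=t$ and $\ir g=e^{-\E(t)}$,
it yields $\E(t)\le\Psi(t)$. The choice $t'=t$ in \eqref{key} shows that $\delta:=\Psi(t)-\E(t)$ satisfies $\delta\le e^{-\delta}$,
and hence $\delta\le\omega$.
\end{proof}

\subsection{The error for large times. Proof of Theorem \ref{t:err}}
For the first two parts we use \eqref{key} with $t'<t$ and with $t'>t$, respectively.

\begin{proof}[Proof of Theorem \ref{t:err} i) and ii)]
i) Let $t_k\to\infty$ and $a_k:=a(t_k)$. The functions
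\[
 \xi\mapsto\Psi(t_k+\xi a_k)-\Psi(t_k)\qquad\text{and}\qquad\xi\mapsto\E(t_k+\xi a_k)-\Psi(t_k)
\]
are concave on intervals that exhaust $\R$, and they are pointwise bounded by \eqref{Gamma} and \eqref{main}. Along a subsequence they converge
locally uniformly. Each limit is concave and differs from $\xi$ by a bounded function, hence by a constant.
So the limits are $\xi$ and $\xi-\delta$, where $\delta=\lim_k(\Psi(t_k)-\E(t_k))\ge0$.

Fix $\xi>0$. Fatou's lemma gives
\[
 \liminf_{k\to\infty}\frac{b(t_k-\xi a_k)}{a_k}\ge\int_{-\infty}^{-\xi}e^{\eta+\xi}\,d\eta=1 .
\]
Taking $t=t_k$ and $t'=t_k-\xi a_k$ in \eqref{key}, we thus obtain $\xi+\delta\le\xi+e^{-\xi-\delta}$. Since $\xi>0$ is arbitrary, $\delta=0$.
By concavity the derivatives at $\xi=0$ converge as well, that is, $a_k\E'(t_k)\to1$.
As $(t_k)$ was arbitrary, both claims follow. For later use we note that we have also shown
\begin{equation}\label{shift}
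 \Psi(t+\xi a(t))-\Psi(t)\to\xi\qquad\text{as }t\to\infty,\quad\text{for each }\xi\in\R .
\end{equation}
ii) Let $\eps\in(0,1)$. Since $b(t)\le t$, \eqref{key} shows that $\delta:=\Psi(\eps t)-\E(t)$ satisfies $\delta\le\eps-1+e^{-\delta}$, so that
$\delta\le\eps$. Hence $0\le\Psi(t)-\E(t)\le\Psi(t)-\Psi(\eps t)+\eps$. By hypothesis and monotonicity, $\Psi(t)-\Psi(\eps t)\to0$ as $t\to\infty$.
\end{proof}

The example for the third part is a superposition of paraboloids on widely separated scales.

\begin{proof}[Proof of Theorem \ref{t:err} iii)]
For $j\ge1$ let $a_j:=\frac1{(e-1)j!}$ and $\vartheta_j:=1+\ln(j+1)$. We define radii $R_j$ recursively, starting from $R_1:=1$, and write $T_j:=T(R_j)$.
Given $R_j$, we apply Lemma \ref{l:psi} twice, each time to a function which is a negative constant in $B_{R_j}$ and a positive constant in an adjacent annulus.
A thin and a wide annulus, respectively, yield $\psi_j,\chi_{j+1}\in\CC$ such that
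\begin{align*}
 \Delta\psi_j&=-\vartheta_j+\tfrac1j\ \text{ in }B_{R_j},&\ir\psi_j&\le\big(\vartheta_j-\tfrac1{2j}\big)T_j,\\
 \Delta\chi_{j+1}&=\ln\tfrac{a_{j+2}}{j+1}\ \text{ in }B_{R_j},&\Delta\chi_{j+1}&\le\tfrac1{j+1}\ \text{ in }\R^n .
\end{align*}
We then choose $R_{j+1}\ge R_j+1$ so large that
\[
 \ir\chi_{j+1}\le\frac{T_{j+1}}{2(j+1)},\qquad\|p_{R_{j+1}}\|_{L^\infty}\ir|e^{\Delta\psi_j}-1|\le\frac1j,
\]
and that
\[
 \mu_j:=\frac1{1+T_j/T_{j+1}}\int_{\R^n\setminus B_{R_j}}p_{R_{j+1}}\ge1-\ln\frac{j+2}{j+1}.
\]
The function $u_0:=\sum_{j\ge1}a_jp_{R_j}$ satisfies \eqref{init}. Let $j\ge2$ and $t_j:=\vartheta_jT_j$. Then $\ir(\chi_j+\psi_j)\le t_j$.
Treating the summands of index $<j$, $=j$ and $>j$ separately, we infer from \eqref{dual} that as $j\to\infty$,
\begin{equation}\label{ex1}
 e^{-\Psi(t_j)}\le\ir u_0e^{\Delta(\chi_j+\psi_j)}
 \le\frac{a_{j+1}}j+a_je^{-\vartheta_j+\frac2j}+e^{\frac1j}\Big(1+\frac1j\Big)\sum_{i>j}a_i
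 =a_{j+1}\Big(\frac1e+1+o(1)\Big).
\end{equation}
On the other hand, we may use Lemma \ref{l:low} with $a_jp_{R_j}$ inside $B_{R_j}$ and with $a_{j+1}p_{R_{j+1}}$ outside. This gives
\[
 m(s)\ge\frac{a_j}{1+a_js/T_j}+\mu_ja_{j+1}\qquad\text{for }s\le s_j:=\frac{T_j}{a_{j+1}} .
\]
Hence $H(s_j)\ge(\ln(j+2)+\mu_j)T_j\ge t_j$, and by \eqref{Em},
\[
 e^{-\E(t_j)}\ge m(s_j)\ge a_{j+1}\Big(\frac{j+1}{j+2}+\mu_j\Big)=a_{j+1}(2+o(1)).
\]
Comparing this with \eqref{ex1} completes the proof.
\end{proof}

\section{Growth of $\E$ for particular initial data}\label{s:rad}
\subsection{Evaluating $\Psi_f$ for radially symmetric $f$}
Let $f\in X$ be radially symmetric, and regard $q:=-\ln f$ also as a function of $r=|x|$. The functions from \eqref{QtN} satisfy
\begin{equation}\label{tau}
 Q'(R)=\frac nR\big(q(R)-Q(R)\big)\qquad\text{and}\qquad\tau(R)=\ir\varphi_R\cdot\big(Q(R)-q\big).
\end{equation}
To see the second identity, note that both sides vanish as $R\to0$, and that the right-hand side has derivative
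$T(R)Q'(R)+\frac Rn\int_{B_R}(Q(R)-q)=T(R)Q'(R)$. The next lemma needs monotonicity only of $Q$, and not of $f$.

\begin{lem}\label{l:rad}
Let $f\in X$ be radially symmetric with $Q$ nondecreasing. Whenever $\tau(R)>0$,
\[
 -\ln N(R)\le\Psi_f(\tau(R))\le\min\big\{Q(R)-\ln|B_R|+\sigma_n,\ -\ln N(R)+4\big\}.
\]
\end{lem}
\begin{proof}
By Lemma \ref{l:psi} and \eqref{tau} there is $\psi_R\in\CC$ with
\begin{equation}\label{psiR}
 \Delta\psi_R=\big(q-Q(R)\big)\mathbf 1_{B_R},\qquad\ir\psi_R=\tau(R),\qquad\ir fe^{\Delta\psi_R}=N(R).
\end{equation}
So the lower bound follows from \eqref{dual}. The first upper bound results from taking $w=p_R$ in \eqref{defPsi}, because
$\ir p_Rq=Q(R)-\tau(R)/T(R)$.

For the second one we follow the classical proof of the P\'olya--Knopp inequality. Let $\psi\in\CC$ with $\ir\psi\le\tau(R)$, and put
$g:=fe^{\Delta\psi}$. For $r\ge R$, \eqref{test} and \eqref{tau} give
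\[
 \ir p_r\ln g\ge-Q(r)+\frac{\tau(r)-\tau(R)}{T(r)}\ge-Q(r).
\]
Moreover, $\ir p_r(y)\ln\frac{|y|^n}{r^n}\,dy=-\frac{2(n+1)}{n+2}\ge-2$. Jensen's inequality for the measure $p_r\,dy$ therefore yields
\[
 \ln\int_{B_r}\frac{g(y)|B_{|y|}|}{|B_r|^2}\,dy\ge\int_{B_r}p_r(y)\ln\frac{g(y)|B_{|y|}|}{p_r(y)|B_r|^2}\,dy\ge-Q(r)-2-\sigma_n .
\]
Since $q\ge Q$ and $\sigma_n\le\ln2$, this means that
\[
 e^{-q(r)}\le e^{-Q(r)}\le\frac{2e^2}{|B_r|^2}\int_{B_r}g(y)|B_{|y|}|\,dy\qquad\text{for all }r\ge R .
\]
For $r=R$ we get $|B_R|e^{-Q(R)}\le2e^2\ir g$. Integrating over $|x|=r>R$ and using $\int_{|x|>|y|}|B_{|x|}|^{-2}dx=|B_{|y|}|^{-1}$, we also get
$\int_{\R^n\setminus B_R}f\le2e^2\ir g$. Hence $N(R)\le e^4\ir g$, and \eqref{dual} completes the proof.
\end{proof}

\subsection{Prescribed growth. Proof of Theorem \ref{t:all}}
We apply Lemma \ref{l:rad} to data consisting of plateaus which are separated by thin and deep annular valleys.

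\begin{proof}[Proof of Theorem \ref{t:all}]
That $\E\in\mathcal G$ follows from Proposition \ref{p:ex}, Theorem \ref{t:main} and Lemma \ref{l:prop}.

Conversely, any $F\in\mathcal G$ is strictly increasing. For $j\ge0$ let $t_j:=F^{-1}(j)$ and $d_j:=t_{j+1}-t_j$. Then $(d_j)$ is positive,
nondecreasing and unbounded. We define strictly increasing unbounded sequences $(R_j)$ and $(\kappa_j)$ by
\[
 T(R_j)=T_j:=d_j-2^{-j-1}d_0,\qquad\kappa_j:=j+\ln|B_{R_j}| .
\]
Since $T_j(\kappa_{j+1}-\kappa_j)\le T_j\big(1+\ln\frac{T_{j+1}}{T_j}\big)\le T_{j+1}<d_{j+1}$, we can pick $R_j'\in(R_j,R_{j+1})$ such that
\[
 T(R_j')(\kappa_{j+1}-\kappa_j)\le d_{j+1}\qquad\text{and}\qquad|B_{R_j'}|\le\tfrac54|B_{R_j}| .
\]
Let $Q\in C^\infty([0,\infty))$ be nondecreasing, with $Q=\kappa_0$ on $[0,R_0]$ and $Q=\kappa_{j+1}$ on $[R_j',R_{j+1}]$, and put
\[
 f(x):=\exp\Big(-Q(|x|)-\frac{|x|}nQ'(|x|)\Big).
\]
Then $f$ is smooth, $0<f\le e^{-Q}$, and the mean of $\ln\frac1f$ over $B_R$ is indeed $Q(R)$. Furthermore,
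\[
 N(R_j)\le\sum_{i\ge j}|B_{R_i'}|e^{-\kappa_i}\le\frac54\sum_{i\ge j}e^{-i}\le2e^{-j}.
\]
In particular $f\in X$ and $Z:=\ir f=N(R_0)\in[1,2]$. Let $u_0:=f/Z$.
By construction, $T_j\le\tau(R_{j+1})-\tau(R_j)\le d_{j+1}$ and $\tau(R_0)=0$. Summation gives
\begin{equation}\label{times}
 t_{j-1}\le t_j-d_0\le\tau(R_j)\le t_{j+1}\qquad\text{for all }j\ge1 .
\end{equation}
Since $\Psi=\Psi_f+\ln Z$, Lemma \ref{l:rad} and Theorem \ref{t:main} show that
$j-\ln2-\omega\le\E(\tau(R_j))\le j+2\ln2$ for $j\ge1$. Thus $|\E(\tau(R_j))-j|\le2$ for all $j\ge0$.

Now let $t\in[t_j,t_{j+1}]$, so that $j\le F(t)\le j+1$. By \eqref{times}, $\E(t)\le\E(\tau(R_{j+2}))\le F(t)+4$. If $j\ge1$, then also
$\E(t)\ge\E(\tau(R_{j-1}))\ge F(t)-4$, and for $j=0$ this bound is trivial.

Finally, $f$ tends to zero at infinity. If $F(t)\ge c\ln t$ for some $c>0$ and all large $t$, then $d_j$, and hence $|B_{R_j}|$, grows at most exponentially in $j$.
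So $\ir f^p\le\frac54\sum_j|B_{R_j}|^{1-p}e^{-pj}$ is finite for $p<1$ close to $1$.
\end{proof}

\subsection{Monotone profiles. Proof of Theorem \ref{t:rad}}\label{s:mono}
In this section $f\in X$ is radially symmetric and nonincreasing. By \eqref{tau}, $Q'(R)\ge0$, with strict inequality as soon as $f$ is nonconstant in $B_R$.
Also $Q(R)\to\infty$ as $R\to\infty$, since $|B_R|e^{-Q(R)}\le\ir f$ by Jensen's inequality. Hence $\rho$ is well defined, $\rho(t)\to\infty$ as $t\to\infty$, and
\begin{equation}\label{dQ}
 \frac d{dt}Q(\rho(t))=\frac1{T(\rho(t))}\qquad\text{for all }t>0 .
\end{equation}
We use two classical facts on rearrangements. First, rearrangement preserves integrals and does not increase $L^1$ distances (\cite[Theorem 3.5]{LL}), so that
$\ir(g_1^*-g_2^*)_+\le\ir(g_1-g_2)_+$ for nonnegative $g_1,g_2\in L^1(\R^n)$. Second, if $\Omega$ is open and bounded with $|\Omega|\le|B_r|$, and
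$z\in W_0^{1,2}(\Omega)$ solves $-\Delta z=1$, then $z^*\le\varphi_r$ (Talenti \cite{T}).

\begin{lem}\label{l:sym}
If $g\in X$ satisfies $g^*\le f$, then $\Psi_g(t)\ge-\ln N(\rho(t))$ for all $t>0$.
\end{lem}
\begin{proof}
Let $w\in\PP$ with $\lambda:=\Lambda(w)<\infty$. We claim that $w^*+\frac\lambda{2n}|x|^2$ agrees a.e.\ with a nondecreasing function of $|x|$.
Convolution with a Gaussian preserves the inequality $-\Delta w\le\lambda$, and rearrangement is continuous in $L^1$. So we may assume that
$w$ is smooth and positive and tends to zero at infinity. Given $r>0$, let $c$ be the value of $w^*$ on $\partial B_r$. Then $\Omega:=\{w>c\}$ is open and bounded
with $|\Omega|\le|B_r|$, and $w-c\le\lambda z$ in $\Omega$ by the weak maximum principle. Hence $w^*-c\le\lambda\varphi_r$ in $B_r$, which is the claim.

Let $R:=\rho(t)$, and take $\psi_R$ from \eqref{psiR}. We have $\int_{|x|>r}\Delta\psi_R\ge0$ for all $r$, with equality for $r=0$.
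The claim therefore implies $\ir(w^*+\frac\lambda{2n}|x|^2)\Delta\psi_R\ge0$, that is, $-\ir w^*\Delta\psi_R\le\lambda t$. Next, the identity
\[
 \Ent(w|g)-1+\ir g=\int_1^\infty\Big(\ir(w-yg)_+\Big)\frac{dy}y+\int_0^1\Big(\ir(yg-w)_+\Big)\frac{dy}y
\]
shows that $\Ent(w|g)\ge\Ent(w^*|g^*)\ge\Ent(w^*|f)$. By \eqref{Gibbs} we conclude that
\[
 \Ent(w|g)+\lambda t\ge\Ent\big(w^*\big|fe^{\Delta\psi_R}\big)\ge-\ln N(R).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rad}]
In the situation of i) we have $\E\le\Psi\le\Psi_f$, and Lemma \ref{l:rad} applies. Part ii) follows from Theorem \ref{t:main} and Lemma \ref{l:sym}.

To prove iii), we first check the hypotheses of Theorem \ref{t:err} i) for
\[
 F(t):=Q(\rho(t))-\ln|B_{\rho(t)}|\qquad\text{and}\qquad a(t):=T(\rho(t)).
\]
Since $q$ is nondecreasing,
\begin{equation}\label{rapid}
 \tfrac1n\,rQ'(r)=q(r)-Q(r)\ge2^{-n}\big(q(r)-q(\tfrac r2)\big)\to\infty\qquad\text{as }r\to\infty .
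\end{equation}
For large $|x|$ we have $f(2x)\le4^{-n}f(x)$. Summing over dyadic annuli gives $\int_{\R^n\setminus B_R}f\le2^{n+1}|B_R|e^{-q(R)}$ for large $R$, and hence
\begin{equation}\label{tail}
 \int_{\R^n\setminus B_R}f=o\big(|B_R|e^{-Q(R)}\big)\qquad\text{as }R\to\infty .
\end{equation}
By Lemma \ref{l:prop}, $\Psi-\Psi_f\to0$. So Lemma \ref{l:rad} yields
\begin{equation}\label{rough}
 F(t)+o(1)\le\Psi(t)\le F(t)+\sigma_n+o(1).
\end{equation}
For $\kappa>1$, both $\tau(\kappa R)-\tau(R)$ and $\tau(R)-\tau(R/\kappa)$ are at least $\kappa^{-n-2}T(R)\ln\kappa\cdot\inf_{r\ge R/\kappa}rQ'(r)$.
By \eqref{rapid}, it follows that $a(t)/t\to0$ and that $\rho(t+\xi a(t))/\rho(t)\to1$ locally uniformly in $\xi\in\R$.
Together with \eqref{dQ}, this proves \eqref{Gamma}. Thus Theorem \ref{t:err} i) and \eqref{shift} apply, and by \eqref{rough} it remains to show that
$\liminf_{t\to\infty}(\Psi(t)-F(t))\ge\sigma_n$.

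Fix $\eps>0$, and let $\ell(y):=\ln(1+\eps-|y|^2)-c_\eps$ for $y\in\bar B_1$, with $c_\eps$ chosen so that $\int_{B_1}\ell=0$.
As $\ell$ is Lipschitz continuous, there is $c_1>0$ such that the mean of $\ell$ over $B_\vartheta$ is at most $c_1(1-\vartheta)$ for all $\vartheta\in(0,1]$.
If $R:=\rho(t)$ is large, then by \eqref{rapid},
\[
 Q(R)-Q(\vartheta R)\ge\frac{1-\vartheta}2\inf_{r\ge R/2}rQ'(r)\ge c_1(1-\vartheta)\qquad\text{for all }\vartheta\in(0,1].
\]
Lemma \ref{l:psi} and \eqref{tau} thus provide $\psi\in\CC$ with
\[
 \Delta\psi=\big(q-Q(R)+\ell(\cdot/R)\big)\mathbf 1_{B_R}\qquad\text{and}\qquad\ir\psi=t-\xi a(t),\quad\text{where }\xi:=\int_{B_1}p_1\ell .
\]
By \eqref{tail}, $\ir fe^{\Delta\psi}=e^{-F(t)}\big(|B_1|^{-1}\int_{B_1}e^\ell+o(1)\big)$. Hence \eqref{shift} and \eqref{dual} give
\[
 \Psi(t)=\Psi_f(t-\xi a(t))+\xi+o(1)\ge F(t)+\int_{B_1}p_1\ell-\ln\Big(\frac1{|B_1|}\int_{B_1}e^\ell\Big)+o(1).
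\]
The constant on the right does not depend on $c_\eps$, and as $\eps\to0$ it tends to $\ir p_1\ln(|B_1|p_1)=\sigma_n$.
\end{proof}

\subsection{Examples}
\subsubsection{Exponential tails. Proof of Corollary \ref{c:exp}}
Here the scaling properties of \eqref{defPsi} replace radial symmetry.

\begin{proof}[Proof of Corollary \ref{c:exp}]
Let $f:=e^{-\Phi}$ and $I(w):=\ir w\Phi+\Lambda(w)$. For $R>1$, $w\in\PP$ and $w_R:=R^{-n}w(\cdot/R)$ we have
\[
 \Ent(w_R|f)=\Ent(w|f)-n\ln R+(R^\beta-1)\ir w\Phi,\qquad\Lambda(w_R)=R^{-n-2}\Lambda(w).
\]
With $t=R^{n+2+\beta}$ it follows that
\[
 \Psi_f(t)+n\ln R-c_\Phi R^\beta=\inf_{w\in\PP}\Big\{\Ent(w|f)+\Lambda(w)-c_\Phi+(R^\beta-1)\big(I(w)-c_\Phi\big)\Big\}.
\]
The right-hand side is nondecreasing in $R$. It is also bounded from above. Indeed, $\Ent(w|f)+\Lambda(w)\le\ln\|w\|_{L^\infty}+I(w)$, and by
Lemma \ref{l:w} a minimizing sequence for $I$ is eventually bounded in $L^\infty(\R^n)$. So this expression has a finite limit $C_\Phi$, which means that
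\[
 \Psi_f(t)=F(t)+o(1),\qquad F(t):=c_\Phi t^\theta-\frac n{n+2+\beta}\ln t+C_\Phi .
\]
Since $\Psi_f(t)\to\infty$, necessarily $c_\Phi>0$. Thus $F$ satisfies \eqref{Gamma} with $a(t)=t^{1-\theta}/(\theta c_\Phi)$.
Now \eqref{three} follows from Lemma \ref{l:prop} and Theorem \ref{t:err} i), and the one-sided statements follow from Lemma \ref{l:prop} and Theorem \ref{t:main}.

If $\Phi=\alpha|x|^\beta$, then $Q(R)=\frac{\alpha n}{n+\beta}R^\beta$ and $\tau(R)=R^{n+2+\beta}/k$. The values of $c_\Phi$ and $C_\Phi$ are read off from
Theorem \ref{t:rad} iii), applied to the multiple of $f$ with unit mass.
\end{proof}

\subsubsection{Algebraic and doubly exponential tails. Proof of Corollary \ref{c:rest}}
\begin{proof}[Proof of Corollary \ref{c:rest}]
By Theorem \ref{t:rad} i) and ii), we only have to evaluate $-\ln N(\rho(t))$. For $f=C_0(1+|x|)^{-\gamma}$, dominated convergence gives
\[
 q(R)-Q(R)=\frac\gamma{|B_1|}\int_{B_1}\ln\frac{1+R}{1+R|y|}\,dy\to\frac\gamma n\qquad\text{as }R\to\infty .
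\]
Hence $RQ'(R)\to\gamma$, and both $R^{-n-2}\tau(R)$ and $R^{\gamma-n}N(R)$ have finite positive limits. So $-\ln N(\rho(t))=\frac{\gamma-n}{n+2}\ln t+O(1)$.

For $f=C_0\exp(-\alpha e^{|x|^\beta})$, \eqref{rapid} and the bound $q-Q\le q-q(0)$ show that $\ln Q'(R)\sim R^\beta$.
Therefore $\ln\tau(R)\sim R^\beta$, that is, $\rho(t)\sim(\ln t)^{1/\beta}$. Integrating \eqref{dQ} and using \eqref{tail}, we obtain
\[
 -\ln N(\rho(t))\sim Q(\rho(t))\sim\frac{n(n+2)}{|B_1|}\,t(\ln t)^{-\frac{n+2}\beta}\qquad\text{as }t\to\infty.\qedhere
\]
\end{proof}

\end{document}
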